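\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Quad}{{\rm Quad}}
\newcommand{\eps}{\varepsilon}

\title{Ambarzumyan's Theorem\\ for Form-Bounded Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Davies' version of Ambarzumyan's theorem from bounded potentials to all potentials whose negative part has relative form bound less than $1$, and replace his hypothesis on heat kernel asymptotics by a necessary and sufficient condition. On every compact manifold of dimension $d\geq 3$ the theorem fails at relative bound $1$, and it holds for all potentials in $L^p$ if and only if $p\geq d/2$.
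\end{abstract}

\section{Introduction}

Let $H_0$ be a self-adjoint operator in $L^2(X,\rmd x)$, where $X$ is a compact metric space and $\rmd x$ is a Borel measure of full support and finite total mass $|X|$. Suppose that $H_0$ annihilates the constants and has discrete spectrum, given by an infinite sequence $0=\lambda_1<\lambda_2\leq\lambda_3\leq\cdots$. Let $V$ be a real potential and let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $H=H_0+V$. Multiplicities are always counted. We ask for which $H_0$ and $V$ the inequality $\mu_1\geq0$, together with an asymptotic upper bound on $\mu_n-\lambda_n$, forces $V$ to vanish.

Ambarzumyan \cite{Am} showed that a non-zero potential must change the Neumann spectrum of an interval, and Harrell \cite{Ha} carried this over to compact symmetric spaces. Our starting point is the abstract theorem of Davies \cite{Da}. He assumes that $V$ is bounded and that the heat kernel of $H_0$ satisfies $t^{d/2}K_0(t,x,x)\to a>0$ boundedly almost everywhere as $t\to0$. He proves that $V=0$ if
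\begin{equation}\label{davies}
\mu_1\geq0\quad\mbox{and}\quad\limsup_{t\to0}\,t^{d/2-1}\sum_{n=1}^\infty\left(\rme^{-\lambda_nt}-\rme^{-\mu_nt}\right)\leq0,
\end{equation}
and hence also if $\mu_1\geq0$ and $\limsup(\mu_n-\lambda_n)\leq0$. Later work has concentrated on graphs. Boman, Kurasov and Suhr \cite{BKS} treat integrable potentials on metric graphs. Bifulco and Kerner \cite{BK1,BK2} compute the mean of $\mu_n-\lambda_n$ on such graphs, allowing $\delta$-couplings, and deduce Ambarzumyan theorems. Discrete graphs and matrices are studied in \cite{BKR,HK}. The corresponding mean for Robin boundary conditions is found in \cite{RWY,FL}. To our knowledge \cite{Da} has remained the strongest result for potentials on general manifolds and in the abstract setting.

We remove both of the assumptions just described. Theorem~\ref{main} allows every $V$ whose negative part has relative form bound less than $1$, which is the usual condition for defining $H$ as a form sum. It also shows that the conclusion holds \emph{if and only if} the diagonal of the heat kernel satisfies a weak equidistribution condition, (H3$'$) below. Under Davies' hypotheses on $H_0$, Theorem~\ref{mean} states that for integrable potentials of this class
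\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N(\mu_n-\lambda_n)=\frac1{|X|}\int_XV\,\rmd x ,
\]
so it is enough to control these averages along a subsequence. We also obtain a stability estimate that needs no a priori bound on $V$.

The condition on $V$ is sharp. On any compact manifold of dimension $d\geq3$, Theorem~\ref{counter} produces a potential $V\neq0$ with $\mu_1=0$ and $\mu_n\leq\lambda_n$ for all $n$. It lies in $L^p$ for every $p<d/2$, and its negative part has relative bound exactly $1$. This sharpness concerns the one-sided hypothesis (\ref{davies}); we do not claim that the example is isospectral to $H_0$.

Section~\ref{H0} contains the hypotheses and Section~\ref{H} the trace estimate on which the positive results of Section~\ref{MR} depend. Manifolds are discussed in Section~\ref{RM}. Section~\ref{SG} applies the theory to the Sierpinski gasket, where the limit required in \cite{Da} exists at no point.

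\section{Properties of $H_0$}\label{H0}

Put $T_t=\rme^{-H_0t}$ and $\overline f=|X|^{-1}\int_Xf\,\rmd x$. The hypotheses of \cite{Da} are as follows.
\begin{description}
\item[(H1)] $T_t$ has a kernel $K_0(t,x,y)\geq0$, jointly continuous for $t>0$ and $x,y\in X$.
\item[(H2)] For some $c,d>0$ one has $K_0(t,x,x)\leq ct^{-d/2}$ whenever $0<t\leq1$ and $x\in X$.
\item[(H3)] For some $a>0$ one has $t^{d/2}K_0(t,x,x)\to a$ almost everywhere as $t\to0$.
\item[(H4)] $H_0\geq0$, and its kernel consists of the constant functions.
\end{description}
\emph{We assume (H1) and (H4) throughout.} They have the following standard consequences; see \cite{HKST,Da}. The normalized real eigenfunctions $\phi_n$ are continuous, and $K_0(t,x,y)=\sum_n\rme^{-\lambda_nt}\phi_n(x)\phi_n(y)$ uniformly for each $t>0$. Hence $K_0(t,x,y)\leq\sup_zK_0(t,z,z)$ and
\[
Z_0(t):=\sum_{n=1}^\infty\rme^{-\lambda_nt}=\int_XK_0(t,x,x)\,\rmd x<\infty .
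\]
Each $T_t$ is a contraction on $L^\infty$. The quadratic form of $H_0$, with domain $\Quad(H_0)$, is
\[
Q_0(f)=\lim_{t\to0}\frac1{2t}\int_{X^2}K_0(t,x,y)|f(x)-f(y)|^2\,\rmd x\,\rmd y .
\]
In particular, for $f\in\Quad(H_0)\cap L^\infty$,
\begin{equation}\label{square}
Q_0(f^2)\leq4\|f\|_\infty^2Q_0(f).
\end{equation}

We introduce the probability densities
\[
\rho_t(x)=K_0(t,x,x)/Z_0(t)
\]
and replace (H2) and (H3) by the following conditions.
\begin{description}
\item[(H2$'$)] For some $c,d>0$ one has $K_0(st,x,x)\leq cs^{-d/2}Z_0(t)$ whenever $s,t\in(0,1]$ and $x\in X$.
\item[(H3$'$)] Every real $f\in L^\infty$ satisfies $\limsup_{t\to0}\int_Xf\rho_t\,\rmd x\geq\overline f$.
\end{description}
The case $t=1$ of (H2$'$) gives (H2), and the case $s=1$ gives $\rho_t\leq c$ for $t\leq1$. Under (H2$'$), therefore, the inequality in (H3$'$) holds for all real $f\in L^1$ as soon as it holds on a dense subset.

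\begin{lemma}\label{old}
Conditions (H2) and (H3) together imply (H2$'$) and (H3$'$). They also imply that $t^{d/2}Z_0(t)\to a|X|$ and $\int_Xf\rho_t\,\rmd x\to\overline f$ as $t\to0$, for all $f\in L^1$.
\end{lemma}

\begin{proof}
Both limits follow by dominated convergence, and the second gives (H3$'$). By the first, $t^{d/2}Z_0(t)$ has a positive lower bound on $(0,1]$. Combining this with (H2) yields (H2$'$).
\end{proof}

\section{Properties of $H=H_0+V$}\label{H}

The \emph{relative bound} of a function $W\geq0$ is the infimum of those $\theta\geq0$ for which there exists $b\geq0$ such that
\begin{equation}\label{FB}
\int_XW|f|^2\,\rmd x\leq\theta Q_0(f)+b\|f\|_2^2\qquad\mbox{for all }f\in\Quad(H_0).
\end{equation}
Putting $f=1$ shows that (\ref{FB}) implies $W\in L^1$. We call a real potential $V=V_+-V_-$ \emph{admissible} if $V_+\in L^1$ and $V_-$ has relative bound less than $1$. The form
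\begin{equation}\label{form}
Q(f)=Q_0(f)+\int_XV|f|^2\,\rmd x,\qquad f\in\Quad(H_0)\cap L^2(V_+\rmd x),
\end{equation}
is then closed and bounded below, its domain contains every $\phi_n$, and $H$ denotes the associated operator. If $V_-$ satisfies (\ref{FB}) with $\theta<1$ then $\mu_n\geq(1-\theta)\lambda_n-b$ by the min-max principle. We may therefore define
\[
Z_V(t)=\sum_{n=1}^\infty\rme^{-\mu_nt},\qquad\sigma_V(t)=\frac{Z_0(t)-Z_V(t)}{tZ_0(t)}.
\]
The quantity $\sigma_V(t)$ increases with $V$. Under (H2) and (H3), Lemma~\ref{old} shows that the second condition in (\ref{davies}) is equivalent to $\limsup_{t\to0}\sigma_V(t)\leq0$.

\begin{example}\label{Lp}
Assume (H2). If $d>2$ then $\|f\|_{2d/(d-2)}^2\leq C(Q_0(f)+\|f\|_2^2)$ by \cite[Corollary~2.4.3]{HKST}. A function in $L^{d/2}$ is the sum of a bounded function and one of arbitrarily small $L^{d/2}$ norm. So every $V\in L^1$ with $V_-\in L^{d/2}$ is admissible. If $d=2$ then $V_-\in L^p$ for some $p>1$ suffices, because (H2) persists when $d$ is increased. If $d<2$ then every $V\in L^1$ is admissible, since
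\[
\|f\|_\infty^2\leq\left(Q_0(f)+E\|f\|_2^2\right)\sup_x\int_0^\infty\rme^{-Es}K_0(s,x,x)\,\rmd s
\]
and the last factor tends to $0$ as $E\to\infty$.
\end{example}

The following expansion for bounded potentials is well known; see for example \cite[Section~2]{Sm}. Let $\Delta_k$ be the set of $s\in(0,\infty)^k$ with $s_1+\cdots+s_k=t$. It carries the measure $\rmd s=\rmd s_1\cdots\rmd s_{k-1}$, which is invariant under permutations of all $k$ coordinates. With the convention $x_{k+1}=x_1$, put
\[
F_V(s)=\int_{X^k}\prod_{j=1}^kV(x_j)K_0(s_j,x_j,x_{j+1})\,\rmd x_1\cdots\rmd x_k .
\]

\begin{lemma}\label{dyson}
If $V$ is bounded then
\begin{equation}\label{series}
Z_V(t)=Z_0(t)-tZ_0(t)\int_XV\rho_t\,\rmd x+\sum_{k=2}^\infty(-1)^k\tau_k,
\end{equation}
where $\tau_k=\frac tk\int_{\Delta_k}F_V(s)\,\rmd s$. Moreover $\sigma_V(t)=\int_XV\rho_t\,\rmd x+O(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
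One has $\rme^{-Ht}=T_t+\sum_{k\geq1}(-1)^kD_k$, where $D_k$ is the integral of $T_{s_0}VT_{s_1}\cdots VT_{s_k}$ over the simplex $s_0+\cdots+s_k=t$, whose volume is $t^k/k!$. The Schatten norm of $T_s$ with exponent $t/s$ equals $Z_0(t)^{s/t}$. By H\"older's inequality for these norms, the trace norm of $D_k$ is at most $Z_0(t)(t\|V\|_\infty)^k/k!$. We may therefore take traces term by term, and the terms with $k\geq2$ contribute $O(t)$ to $\sigma_V(t)$.

Under the trace, $T_{s_0}$ and $T_{s_k}$ combine into a single factor. This gives $\tr[D_1]=t\,\tr[VT_t]$, and $\tr[D_k]=\int_{\Delta_k}s_kF_V(s)\,\rmd s$ for $k\geq2$. Since $F_V$ is invariant under cyclic permutations, the weight $s_k$ may be replaced by $(s_1+\cdots+s_k)/k=t/k$.
\end{proof}

For singular $V$ one cannot proceed as in \cite{Da}, by comparing the heat kernels of $H$ and $H_0$ pointwise. Already for an inverse square potential the kernel of $\rme^{-Ht}$ is unbounded. Instead we apply a uniform bound only to the factor of $F_V$ with the longest time, as is done for bounded potentials in \cite{Sm}. What remains is a power of an operator of Birman--Schwinger type, whose norm is less than $1$.

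\begin{theorem}\label{key}
Assume (H2$'$). Let $|V|\leq W$, where $W$ satisfies (\ref{FB}) with $\theta<1$. Put $\theta_1=(1+\theta)/2$ and
\[
\omega(t)=\int_0^t\int_{X^2}W(x)K_0(s,x,y)W(y)\,\rmd x\,\rmd y\,\rmd s .
\]
If $0<t\leq1$ and $\theta+bt\leq\theta_1$ then $\omega(t)\leq\|W\|_1$ and
\begin{equation}\label{lower}
\sigma_V(t)\geq\int_XV\rho_t\,\rmd x-C\omega(t),\qquad C=c\sum_{k=2}^\infty k^{d/2}\theta_1^{k-2}.
\end{equation}
Moreover $\omega(t)\to0$ as $t\to0$.
\end{theorem}

\begin{proof}
Suppose first that $W$ is bounded. Put $G=\int_0^tT_s\,\rmd s$ and $B=W^{1/2}GW^{1/2}$. The spectral theorem gives $0\leq G\leq t$ and $0\leq H_0G\leq1$. By (\ref{FB}),
\[
\|W^{1/2}G^{1/2}f\|_2^2\leq\theta Q_0(G^{1/2}f)+b\|G^{1/2}f\|_2^2\leq(\theta+bt)\|f\|_2^2 .
\]
Hence $0\leq B\leq\theta_1$, and $\omega(t)=\langle BW^{1/2},W^{1/2}\rangle\leq\|W\|_1$.

Let $k\geq2$. We have $|F_V|\leq F_W$, and every $s\in\Delta_k$ has a coordinate that is at least $t/k$. By cyclic invariance,
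\[
|\tau_k|\leq t\int_{\Delta_k\cap\{s_k\geq t/k\}}F_W(s)\,\rmd s .
\]
On this set $K_0(s_k,x_k,x_1)\leq ck^{d/2}Z_0(t)$ by (H2$'$). After inserting this bound we let $s_1,\ldots,s_{k-1}$ range independently over $(0,t)$, which can only increase the integral. Each remaining heat kernel then becomes the kernel of $G$, so
\[
|\tau_k|\leq ck^{d/2}\,tZ_0(t)\,\langle B^{k-1}W^{1/2},W^{1/2}\rangle\leq ck^{d/2}\,tZ_0(t)\,\theta_1^{k-2}\omega(t).
\]
Substitution in (\ref{series}) proves (\ref{lower}).

In general, let $V_m$ and $W_m$ be the truncations of $V$ and $W$ at the levels $\pm m$. Then $|V_m|\leq W_m$, and $W_m$ satisfies (\ref{FB}) with the same constants. Monotone convergence gives $\omega(t)\leq\|W\|_1$. Being the integral over $(0,t)$ of a fixed integrable function, $\omega(t)$ tends to $0$ with $t$.

By dominated convergence, $\int V_m|f|^2\,\rmd x\to\int V|f|^2\,\rmd x$ for every $f\in\Quad(H_0)$. Using the span of the first $n$ eigenfunctions of $H$ as a trial space, we obtain $\limsup_m\mu_n(V_m)\leq\mu_n(V)$ for every $n$. Fatou's lemma now gives $Z_V(t)\leq\liminf_mZ_{V_m}(t)$. Therefore
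\[
\sigma_V(t)\geq\limsup_{m\to\infty}\sigma_{V_m}(t)\geq\int_XV\rho_t\,\rmd x-C\omega(t).\qedhere
\]
\end{proof}

\begin{theorem}\label{trace}
If (H2$'$) holds and $V$ is admissible then
\[
\lim_{t\to0}\left(\sigma_V(t)-\int_XV\rho_t\,\rmd x\right)=0 .
\]
\end{theorem}

\begin{proof}
Jensen's inequality for the spectral measure of $\phi_n$ gives
\[
\langle\rme^{-Ht}\phi_n,\phi_n\rangle\geq\rme^{-tQ(\phi_n)}\geq\rme^{-\lambda_nt}\left(1-t\int_XV\phi_n^2\,\rmd x\right).
\]
Summing over $n$ yields $\sigma_V(t)\leq\int V\rho_t\,\rmd x$.

For $M>0$, Theorem~\ref{key} applies to $\min(V,M)$ with $W=V_-+M$. Since $\rho_t\leq c$,
\[
\sigma_V(t)\geq\sigma_{\min(V,M)}(t)\geq\int_XV\rho_t\,\rmd x-c\|(V-M)_+\|_1-o(1)
\]
as $t\to0$. It remains to let $M\to\infty$.
\end{proof}

\section{The main results}\label{MR}

We begin with a quantitative form of the classical variational step in Ambarzumyan's theorem, for which see \cite{Ha,Da,HK}.

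\begin{theorem}\label{ground}
Let $V$ be admissible and put $D=|X|(\overline V-\mu_1)$. Then $D\geq0$, and every real $f\in\Quad(H_0)\cap L^\infty$ satisfies
\begin{equation}\label{stable}
\left|\int_X(V-\mu_1)f\,\rmd x\right|\leq\left(DQ_0(f)\right)^{1/2}+2D\|f\|_\infty .
\end{equation}
If $D=0$ then $V=\mu_1$ almost everywhere.
\end{theorem}

\begin{proof}
Put $U=V-\mu_1$. The form $q(f)=Q_0(f)+\int U|f|^2\,\rmd x$ is non-negative, with $q(1)=D$ and $q(f,1)=\int Uf\,\rmd x$. In particular $D\geq0$.

Given $\ell\geq0$, let $\mathcal F$ be the set of real $f$ with $\|f\|_\infty\leq1$ and $Q_0(f)\leq\ell^2$. Let $S$ be the supremum of $|\int Uf\,\rmd x|$ over $\mathcal F$, so that $S\leq\|U\|_1<\infty$. If $f\in\mathcal F$ then $f^2/2\in\mathcal F$ by (\ref{square}). The Cauchy--Schwarz inequality for $q$ therefore gives
\[
\left|\int_XUf\,\rmd x\right|^2\leq Dq(f)\leq D(\ell^2+2S).
\]
Thus $S^2\leq D(\ell^2+2S)$, whence $S\leq D^{1/2}\ell+2D$. This is (\ref{stable}), by homogeneity.

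If $D=0$ we take $f=T_t\,{\rm sgn}(U)$. These functions are bounded by $1$ and converge to ${\rm sgn}(U)$ almost everywhere along a sequence $t\to0$. Hence $\|U\|_1=0$.
\end{proof}

We can now prove the central result.

\begin{theorem}\label{main}
Assume (H2$'$). The following statements are equivalent.
\begin{enumerate}
\item[(i)] Condition (H3$'$) holds.
\item[(ii)] The only admissible $V$ with $\mu_1\geq0$ and $\limsup_{t\to0}\sigma_V(t)\leq0$ is $V=0$.
\item[(iii)] The only bounded $V$ with these two properties is $V=0$.
\end{enumerate}
When they hold, every admissible $V$ satisfies (\ref{stable}) with
\begin{equation}\label{Dbound}
0\leq D\leq|X|\left(\limsup_{t\to0}\sigma_V(t)-\mu_1\right).
\end{equation}
The equivalence of (i) and (iii) does not require (H2$'$).
\end{theorem}

\begin{proof}
Assume (i) and let $V$ be admissible. By Theorem~\ref{trace} and the extension of (H3$'$) to $L^1$,
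\begin{equation}\label{chain}
\mu_1\leq\overline V\leq\limsup_{t\to0}\int_XV\rho_t\,\rmd x=\limsup_{t\to0}\sigma_V(t).
\end{equation}
This proves (\ref{Dbound}). Under the conditions in (ii) all the terms of (\ref{chain}) vanish, so $V=0$ by Theorem~\ref{ground}. Clearly (ii) implies (iii). For bounded $V$ one may use Lemma~\ref{dyson} in place of Theorem~\ref{trace}, so (i) implies (iii) without (H2$'$).

If (i) fails then there are a real $f\in L^\infty$ and $\delta>0$ such that $\limsup\int f\rho_t\,\rmd x=\overline f-2\delta$. Put $V=\eps(f-\overline f+\delta)$ with $\eps>0$. Since $\lambda_1$ is simple and isolated, first order perturbation theory gives $\mu_1=\eps\delta+O(\eps^2)$, which is positive for small $\eps$. Lemma~\ref{dyson} gives $\limsup\sigma_V(t)=-\eps\delta<0$. As $V\neq0$, statement (iii) fails.
\end{proof}

The integrability of $V_+$ is not a real restriction in (ii). Suppose that $V_-$ has relative bound less than $1$, that (\ref{form}) is densely defined, and that $\int V_+\,\rmd x=\infty$. Applying (\ref{chain}) to $\min(V,M)$ and letting $M\to\infty$ gives $\limsup\sigma_V(t)=\infty$. So such a potential never satisfies the spectral hypothesis.

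The next theorem includes the case $\limsup(\mu_n-\lambda_n)\leq0$ considered in \cite{Da}, and hence the isospectral case.

\begin{theorem}\label{cesaro}
Assume (H2$'$) and (H3$'$), and let $V$ be admissible. If
\[
\mu_1\geq0\quad\mbox{and}\quad\limsup_{N\to\infty}\frac1N\sum_{n=1}^N(\mu_n-\lambda_n)\leq0
\]
then $V=0$.
\end{theorem}

\begin{proof}
Given $\eps>0$, the partial sums of $\sum_n(\mu_n-\lambda_n-\eps)$ are bounded above by some constant $C_\eps$. The weights $w_n=\rme^{-\lambda_nt}$ are positive and non-increasing, with $w_1=1$. By summation by parts, the partial sums of $\sum_nw_n(\mu_n-\lambda_n-\eps)$ are also at most $C_\eps$. Convexity gives $\rme^{-\lambda_nt}-\rme^{-\mu_nt}\leq tw_n(\mu_n-\lambda_n)$, so
\[
\sigma_V(t)\leq\eps+C_\eps/Z_0(t).
\]
Since $Z_0(t)\to\infty$ as $t\to0$ and $\eps$ is arbitrary, Theorem~\ref{main} applies.
\end{proof}

Under the original hypotheses the averages converge. The passage from heat traces to these averages, by splitting the perturbation into two monotone ones, follows Frank and Larson \cite{FL}.

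\begin{theorem}\label{mean}
If (H2) and (H3) hold and $V$ is admissible then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N(\mu_n-\lambda_n)=\overline V .
\]
In particular $\limsup$ may be replaced by $\liminf$ in Theorem~\ref{cesaro}.
\end{theorem}

\begin{proof}
We use Karamata's theorem \cite[Theorem~10.3]{Si} in the following form. If $\nu$ is a positive measure on $[0,\infty)$, $\gamma>0$ and $t^\gamma\int\rme^{-Et}\,\rmd\nu(E)\to L\in[0,\infty)$ as $t\to0$, then $E^{-\gamma}\nu([0,E])\to L/\Gamma(1+\gamma)$ as $E\to\infty$.

Let $\alpha_n$ be the eigenvalues of $H_0-V_-$. Let $(\beta_n,m)$ denote either $(\lambda_n,\overline{V_-})$ or $(\mu_n,\overline{V_+})$. In both cases $\alpha_n\leq\beta_n$, and it suffices to prove that $N^{-1}\sum_{n\leq N}(\beta_n-\alpha_n)\to m$.

Put $\gamma=d/2$ and $A=a|X|$. Lemma~\ref{old} and Theorem~\ref{trace} imply that, as $t\to0$,
\[
t^\gamma\sum_n\rme^{-\alpha_nt}\to A,\qquad t^\gamma\sum_n\rme^{-\beta_nt}\to A,\qquad t^{\gamma-1}\sum_n\left(\rme^{-\alpha_nt}-\rme^{-\beta_nt}\right)\to mA .
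\]
These limits are unchanged if the same constant is added to both sequences, so we may assume that $\alpha_1\geq0$. With $A'=A/\Gamma(1+\gamma)$, the first two limits give $A'\alpha_N^\gamma\sim N\sim A'\beta_N^\gamma$.

Let $\nu$ be the sum over $n$ of the Lebesgue measures on the intervals $[\alpha_n,\beta_n]$. The third limit gives $E^{-\gamma}\nu([0,E])\to mA'$. Finally
\[
\nu([0,\alpha_N])\leq\sum_{n=1}^N(\beta_n-\alpha_n)\leq\nu([0,\beta_N]),
\]
and both outer terms equal $(m+o(1))N$.
\end{proof}

\section{Compact Riemannian manifolds}\label{RM}

In this section $X$ is a compact connected Riemannian manifold of dimension $d\geq3$, and $Q_0(f)=\int_X|\nabla f|^2\,\rmd x$ on $W^{1,2}(X)$. The boundary, if any, is assumed to be Lipschitz. Conditions (H1) to (H4) hold by \cite{Da}, so Section~\ref{MR} applies to every $V\in L^{d/2}$. By Hardy's inequality it also applies to every $V\in L^1$ with $V_-\leq\gamma\,{\rm dist}(\cdot,y)^{-2}$, where $y$ is an interior point and $\gamma<(d-2)^2/4$. The following theorem shows that neither the relative bound $1$ nor the exponent $d/2$ can be improved.

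\begin{theorem}\label{counter}
There is a real potential $V\neq0$ with the following properties.
\begin{enumerate}
\item[(i)] $V\in L^p$ for all $1\leq p<d/2$, and $V_-$ has relative bound $1$.
\item[(ii)] The form (\ref{form}) is non-negative and closable, and the operator $H$ associated with its closure has compact resolvent.
\item[(iii)] $\mu_1=0$ and $\mu_n\leq\lambda_n$ for all $n$.
\end{enumerate}
\end{theorem}

We build $V$ from small wells surrounded by barriers, each of which traps one state of prescribed energy. Prescribing spectra by means of almost decoupled cells is a familiar device; see \cite{BeK} and the references there. The weighted estimate in the next proof is of Agmon type \cite{Ag}.

Fix an interior point $y_\infty$. All balls below are small geodesic balls near $y_\infty$, and so are uniformly bi-Lipschitz equivalent to Euclidean balls. The letter $C$ denotes constants depending only on $X$ and $y_\infty$.

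\begin{lemma}\label{well}
Let $E>0$ and let $R>0$ be small enough, depending on $E$. Put $h={\rm dist}(\cdot,y)$, $B=\{h<R\}$, $\kappa=8R^{-1}\log(1/R)$ and $\beta=E+4\kappa^2$. There is $s>0$ such that
\[
U=\beta\,1_{\{R/2\leq h<2R\}}-s\,1_{\{h<R^2\}},\qquad q(f)=\int_B\left(|\nabla f|^2+U|f|^2\right)\rmd x
\]
have the following properties.
\begin{enumerate}
\item[(a)] $q(f)\geq E\int_B|f|^2\,\rmd x$ for all $f\in W^{1,2}(B)$.
\item[(b)] Some non-zero $\psi\in W^{1,2}(X)$ vanishing outside $B$ satisfies $q(\psi)\leq2E\|\psi\|_2^2$.
\item[(c)] $\int_X|U|^p\,\rmd x\leq C_pR^{(d-2p)/2}$ for $1\leq p<d/2$, with $C_p$ independent of $E$, $R$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e(s)$ be the smallest eigenvalue of $q$ on $W^{1,2}(B)$; it is a continuous function of $s$. Multiply $f$ by a cut-off that falls linearly from $1$ at $h=R/2$ to $0$ at $h=R$, and apply the Dirichlet Poincar\'e inequality in $B$. This gives
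\[
\int_B|f|^2\,\rmd x\leq CR^2\int_B|\nabla f|^2\,\rmd x+C\int_{B\cap\{h\geq R/2\}}|f|^2\,\rmd x .
\]
Since $\beta\geq R^{-2}$, we have $e(0)\geq C^{-1}R^{-2}>E$ for small $R$. The trial function $(R^2-h)_+$ shows that $e(s)\leq CR^{-4}-s$. We can therefore choose $s\in(0,CR^{-4}]$ with $e(s)=E$, which proves (a). For small $R$ we also have $\beta\leq5\kappa^2$, so
\[
\int_X|U|^p\,\rmd x\leq C_p\left(R^{d-2p}\log^{2p}(1/R)+R^{2(d-2p)}\right).
\]
This implies (c).

Let $u$ be a real normalized eigenfunction of $q$ with eigenvalue $E$. For real Lipschitz $g$, testing the eigenvalue equation against $g^2u$ gives
\begin{equation}\label{IMS}
q(gu)=E\|gu\|_2^2+\int_B|\nabla g|^2u^2\,\rmd x .
\end{equation}
Take $g=\exp(\kappa(h-R/2)_+)-1$. Then $U=\beta$ wherever $g\neq0$ in $B$, and $|\nabla g|^2\leq2\kappa^2(g^2+1)$. Hence
\[
4\kappa^2\|gu\|_2^2\leq2\kappa^2\left(\|gu\|_2^2+1\right),
\]
so $\|gu\|_2\leq1$. Where $h\geq3R/4$ we have $g\geq R^{-2}-1\geq R^{-2}/2$. The integral of $u^2$ over that part of $B$ is therefore at most $4R^4$.

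Now let $\chi$ fall linearly from $1$ at $h=3R/4$ to $0$ at $h=R$, and put $\psi=\chi u$. Then $\|\psi\|_2^2\geq1-4R^4$, while (\ref{IMS}) gives $q(\psi)\leq E\|\psi\|_2^2+64R^2$. This proves (b) for small $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $E_k=\frac12\max(\lambda_k,\lambda_2)$; this sequence is positive, non-decreasing and unbounded. Choose distinct points $y_k\neq y_\infty$ converging to $y_\infty$. Choose $R_k\leq2^{-k-1}$ so small that Lemma~\ref{well} applies with $E=E_k$, and that the closures of the balls $B_k'=B(y_k,2R_k)$ are disjoint and omit $y_\infty$. We attach the index $k$ to the objects provided by the lemma and put $U=\sum_kU_k$. By (c), $U\in L^p$ for $1\leq p<d/2$. Since $\beta_k\to\infty$, $U$ is unbounded.

\emph{The relative bound.} Let $\chi_k$ equal $1$ for $h_k\leq R_k^2$, equal $0$ for $h_k\geq R_k/2$, and be an affine function of $\log h_k$ in between. Then
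\[
\int_X|\nabla\chi_k|^d\,\rmd x\leq C\left(\log(1/(2R_k))\right)^{1-d}\leq Ck^{1-d},
\]
which is summable because $d\geq3$. Let $f\in W^{1,2}(X)$ and $\eps>0$. The function $\chi_kf$ vanishes on the $k$th barrier, so the inequality $q_k(\chi_kf)\geq0$ implies that
\[
\int_{B_k}U_-|f|^2\,\rmd x\leq(1+\eps)\int_{B_k}|\nabla f|^2\,\rmd x+(1+\eps^{-1})\int_{B_k}|\nabla\chi_k|^2|f|^2\,\rmd x .
\]
By the inequalities of H\"older and Sobolev,
\[
\sum_{k>K}\int_{B_k}|\nabla\chi_k|^2|f|^2\,\rmd x\leq C\Big(\sum_{k>K}k^{1-d}\Big)^{2/d}\left(Q_0(f)+\|f\|_2^2\right).
\]
Take $K$ large and note that the first $K$ wells are bounded. We find that $U_-$ satisfies (\ref{FB}) with $\theta=1+2\eps$. Its relative bound is thus at most $1$.

\emph{Closability.} Let $\Omega$ be the open set obtained from the interior of $X$ by removing $y_\infty$ and the closures of all the $B_k$. Then $U\geq0$ on $\Omega$. On $W^{1,2}(X)\cap L^2(U_+\rmd x)$ the form (\ref{form}) with potential $U$ is
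\begin{equation}\label{split}
Q_U(f)=\sum_kq_k(f)+\int_\Omega\left(|\nabla f|^2+U|f|^2\right)\rmd x .
\end{equation}
On their maximal domains the summands are closed non-negative forms in $L^2(B_k)$ and $L^2(\Omega)$ respectively. Their orthogonal direct sum is a closed form in $L^2(X)$ extending $Q_U$. So $Q_U$ is non-negative and closable.

\emph{Compactness.} We show that $\mathcal B=\{f:Q_U(f)+\|f\|_2^2\leq1\}$ is totally bounded in $L^2$. Given $K$, put $\eta=(h_k/R_k-1)_+$ on $B_k'$ for each $k>K$, and $\eta=1$ elsewhere. Then $\eta$ vanishes on $B_k$ for $k>K$, and $|\nabla\eta|^2\leq1_\Omega U$ almost everywhere. Let $f\in\mathcal B$. Cutting out finitely many balls at a time and using dominated convergence, one sees that $\eta f\in W^{1,2}(X)$ and that
\begin{align*}
\|\nabla(\eta f)\|_2^2&\leq2\int_\Omega\left(|\nabla f|^2+U|f|^2\right)\rmd x+2\sum_{k\leq K}\int_{B_k}|\nabla f|^2\,\rmd x\\
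&\leq2+2\max_{k\leq K}s_k .
\end{align*}
By Rellich's theorem $\eta\mathcal B$ is totally bounded in $L^2$. On the other hand $U\geq E_k$ on $B_k'\setminus B_k$, so (a) and (\ref{split}) give
\[
\|(1-\eta)f\|_2^2\leq\sum_{k>K}\int_{B_k'}|f|^2\,\rmd x\leq1/E_{K+1}.
\]
The right-hand side tends to $0$ as $K\to\infty$, which proves the claim. The closure of $Q_U$ therefore has discrete spectrum $0\leq\nu_1\leq\nu_2\leq\cdots$.

\emph{The eigenvalues.} The functions $\psi_k$ have disjoint supports. By (b) and the min-max principle, $\nu_n\leq2E_n=\lambda_n$ for $n\geq2$. The potential $V=U-\nu_1$ is unbounded, hence non-zero, and satisfies (ii) and (iii). It lies in $L^p$ for $1\leq p<d/2$, and $V_-\leq U_-+\nu_1$ has relative bound at most $1$. A smaller relative bound would contradict Theorem~\ref{cesaro}.
\end{proof}

On surfaces Example~\ref{Lp} covers $L^p$ for every $p>1$. We have not settled the case $p=1$ in that dimension.

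\section{The Sierpinski gasket}\label{SG}

Let $X$ be the Sierpinski gasket with its self-similar probability measure, and let $H_0$ be the standard Neumann Laplacian. It is known \cite{BP,Ki} that (H1) and (H4) hold, that $\Quad(H_0)\subset C(X)$, and that
\begin{equation}\label{twosided}
c^{-1}t^{-d/2}\leq K_0(t,x,x)\leq ct^{-d/2},\qquad0<t\leq1,
\end{equation}
where $d=2\log3/\log5<2$. Kajino \cite{Ka} proved that $\lim_{t\to0}t^{d/2}K_0(t,x,x)$ does not exist for any $x$. Thus (H3) fails, and the theorem of \cite{Da} does not apply even to bounded potentials. The equidistribution that we need is closely related to the Szeg\H{o} theorems of \cite{ORS}, and has a short direct proof.

\begin{theorem}
The operator $H_0$ satisfies (H2$'$) and (H3$'$). Consequently $V=0$ is the only real $V\in L^1(X)$ satisfying the spectral hypotheses of Theorem~\ref{main}(ii) or of Theorem~\ref{cesaro}.
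\end{theorem}

\begin{proof}
Condition (H2$'$) follows from (\ref{twosided}), and every real $V\in L^1$ is admissible by Example~\ref{Lp}.

Divide $X$ into its $3^m$ cells of level $m$, and let $r$ be the total number of their vertices. Restrict $Q_0$ to the functions vanishing at these vertices, and let $K_m$ and $Z_m$ be the heat kernel and heat trace of the resulting operator. Domain monotonicity gives $0\leq K_m\leq K_0$. The form domain has codimension at most $r$, so the $n$th eigenvalue is at most $\lambda_{n+r}$ and $Z_m(t)\geq Z_0(t)-r$.

By self-similarity this operator is a direct sum of $3^m$ unitarily equivalent operators, one for each cell. Every cell $Y$ of level $m$ therefore satisfies
\begin{align*}
\int_YK_0(t,x,x)\,\rmd x&=\int_Y\int_XK_0(t/2,x,y)^2\,\rmd y\,\rmd x\\
&\geq\int_Y\int_XK_m(t/2,x,y)^2\,\rmd y\,\rmd x\\
&=3^{-m}Z_m(t)\geq3^{-m}(Z_0(t)-r).
\end{align*}
Since $\rho_t$ has total mass $1$ and $Z_0(t)\to\infty$, it follows that $\int_Y\rho_t\,\rmd x\to3^{-m}=|Y|$ as $t\to0$. The characteristic functions of cells span a dense subspace of $L^1$, so (H3$'$) holds.
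\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton Univ. Press, 1982.
\bibitem{Am} V. Ambarzumian, \"Uber eine Frage der Eigenwerttheorie, Z. Phys. 53 (1929), 690--695.
\bibitem{BP} M. T. Barlow and E. A. Perkins, Brownian motion on the Sierpinski gasket, Probab. Theory Related Fields 79 (1988), 543--623.
\bibitem{BeK} J. Behrndt and A. Khrabustovskyi, Construction of self-adjoint differential operators with prescribed spectral properties, arXiv:1911.04781.
\bibitem{BK1} P. Bifulco and J. Kerner, Comparing the spectrum of Schr\"odinger operators on quantum graphs, arXiv:2212.13954.
\bibitem{BK2} P. Bifulco and J. Kerner, A note on Ambarzumian's theorem for quantum graphs, Arch. Math. 123 (2024), 95--102.
\bibitem{BKR} P. Bifulco, J. Kerner and C. Rose, Spectral comparison results for Laplacians on discrete graphs, Arch. Math. 127 (2026), 407--418.
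\bibitem{BKS} J. Boman, P. Kurasov and R. Suhr, Schr\"odinger operators on graphs and geometry II. Spectral estimates for $L_1$-potentials and an Ambartsumian theorem, Integral Equations Operator Theory 90 (2018), Paper 40.
\bibitem{HKST} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.
\bibitem{Da} E. B. Davies, An inverse spectral theorem, J. Operator Theory 69 (2013), 195--208.
\bibitem{FL} R. L. Frank and S. Larson, Spectral asymptotics for Robin Laplacians on Lipschitz sets, arXiv:2410.22238.
\bibitem{Ha} E. M. Harrell, On the extension of Ambarzumian's inverse spectral theorem to compact symmetric spaces, Amer. J. Math. 109 (1987), 787--795.
\bibitem{HK} M. Hofmann and J. Kerner, Ambarzumian-type theorems for Hermitian matrices with applications, arXiv:2606.21589.
\bibitem{Ka} N. Kajino, On-diagonal oscillation of the heat kernels on post-critically finite self-similar fractals, Probab. Theory Related Fields 156 (2013), 51--74.
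\bibitem{Ki} J. Kigami, \emph{Analysis on Fractals}, Cambridge Univ. Press, 2001.
\bibitem{ORS} K. A. Okoudjou, L. G. Rogers and R. S. Strichartz, Szeg\H{o} limit theorems on the Sierpi\'nski gasket, arXiv:0810.2315.
\bibitem{RWY} Z. Rudnick, I. Wigman and N. Yesha, Differences between Robin and Neumann eigenvalues, arXiv:2008.07400.
\bibitem{Si} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.
\bibitem{Sm} H. F. Smith, On the trace of Schr\"odinger heat kernels and regularity of potentials, arXiv:1809.05614.
\end{thebibliography}

\end{document}
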